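\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{result}{Main result}

\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\av}[2]{\langle #1,\,#2\rangle}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\hth}{h_{\mathrm{thres}}}
\newcommand{\usi}{\underline{\sigma}}
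\newcommand{\osi}{\overline{\sigma}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1:}}\ }

\begin{document}

\title{Rate-independent dynamics in nonlocal Fokker-Planck equations\\
with dynamical control: a short proof by energy comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrmann, Niethammer, and Vel\'azquez proved that a Fokker-Planck equation with
double-well potential and prescribed first moment converges, in the regime of fast
reactions, to a rate-independent model with hysteresis. We give a short and
self-contained proof of their theorem. The difficulty is to control the solution at
times when the dissipation is not known to be small. We go back to the last time at
which the dissipation was below a given threshold, compare energies, and show that
among any three thresholds there is one for which the state cannot have changed
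since then. The estimates needed for this come from the Cauchy-Schwarz inequality
and from one explicit moment weight.
\end{abstract}

{\small
\noindent\emph{Keywords:} nonlocal Fokker-Planck equations, Kramers-type phase
transitions, energy methods for metastability, rate-independent hysteresis

\smallskip
\noindent\emph{MSC (2020):} 35B25, 35B40, 35Q84, 82C26, 82C31}

{\scriptsize\tableofcontents}

\section{Introduction}\label{sect:intro}

A slowly driven gradient system with many metastable states is expected to respond
in a rate-independent way. To prove this one has to rule out fast excursions that
time-integrated estimates do not see. We consider this problem for the
Fokker-Planck equation
\begin{equation}\label{FP1}\tag{FP$_1$}
\tau\partial_t\vr=\partial_x\Big(\nu^2\partial_x\vr+\big(H'(x)-\si(t)\big)\vr\Big),
\qquad t\in[0,T],\quad x\in\R,
\end{equation}
with a double-well potential $H$ and small parameters $\tau,\nu>0$. The first moment
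of the probability measure $\vr(t)$ is prescribed by a control $\ell$,
\begin{equation}\label{FP2}\tag{FP$_2$}
\int_\R x\,\vr(t,x)\dd x=\ell(t),
\end{equation}
and this fixes the multiplier as
\begin{equation}\label{FP2p}\tag{FP$_2'$}
\si(t)=\int_\R H'(x)\,\vr(t,x)\dd x+\tau\dot\ell(t).
\end{equation}
The model goes back to Dreyer, Guhlke, and Herrmann \cite{DGH11}, who used it to
describe the charging of many-particle electrodes.

\paragraph{Many-particle interpretation}
Each particle diffuses in the tilted potential $H_\si(x):=H(x)-\si x$. It reaches a
well in a time of order $\tau$, and by Kramers' law \cite{Kra40} it needs a time of
about $\tau\exp(h/\nu^2)$ to cross a barrier of height $h$. The barriers depend on
$\si$, which is itself determined by the ensemble and could a priori vary on the
time scale $\tau$.

\paragraph{Parameter regimes and earlier work}
The possible scalings were classified formally in \cite{HNV12}. We study the fast
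reaction regime $\tau\approx\exp(-h_\#/\nu^2)$, in which barriers below $h_\#$ are
crossed at once and barriers above $h_\#$ are not crossed at all. Herrmann,
Niethammer, and Vel\'azquez justified the limit $\nu\to0$ in \cite{HNV14}, and we know
of no other proof. For fixed parameters, the gradient structure and the long-time
behavior are treated in \cite{ENS17}. For constant $\si$ the equation is linear, and
its Kramers limit has been derived in several ways, see for instance
\cite{PSV10,HN11,ET16,HN18}.

\paragraph{Limit dynamics}
Let $\mu$ be the mass in the right convexity interval of $H$ minus the mass in the
left one. In the limit, $\vr(t)$ consists of at most two Dirac masses at the minima of
$H_{\si(t)}$. The phase fraction $\mu$ can change only at the two values
$\si_\#<0<\si^\#$ of the multiplier for which one of the barriers equals $h_\#$.

\begin{result}[{\cite[\S4.3]{HNV14}}]
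Along subsequences $\nu\to0$, the functions $\si$ and $\mu$ converge locally uniformly
on $(0,T]$ to a Lipschitz solution of a rate-independent model, and $\vr(t)$ converges
to the corresponding two-peak measure for every $t>0$. For well-prepared initial
data the whole family converges, uniformly on $[0,T]$.
\end{result}

The precise statements are Theorems \ref{Thm:Compactness} and \ref{Thm:Convergence}.
They are due to \cite{HNV14}; our contribution is the proof. The original one
estimates Poincar\'e constants by Muckenhoupt constants, proves
$\mathsf L^\infty$-bounds for $\vr$, constructs two families of supersolutions, and
derives a differential inequality for a moment. It then joins these results by an
iteration over five $\eps$-dependent ranges of $\si$. We need none of these steps, and
we use no lemma from \cite{HNV14}. Our argument is qualitative, so it does not
reproduce the explicit error bounds which that paper obtains along the way.

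In \S\ref{sect:prelim} we fix the setting and explain the strategy. Three short lemmas
follow in \S\ref{sect:aux}, and \S\ref{sect:limit} deduces the theorems from them. The
appendices contain the energy inequality and the uniqueness of limit solutions.

\section{Preliminaries}\label{sect:prelim}

We write $\av{f}{p}:=\int_\R f\dd p$. Positive constants $c$ and $C$ do not depend on
$\nu$, and $\nu$ is always sufficiently small.

\subsection{Assumptions on the potential, the parameters, and the data}

\begin{assumption}[potential]\label{Ass:H}
The function $H\in\mathsf C^2(\R)$ has exactly two global minimizers and a local maximum
at $0$. There are points $x^*<0<x_*$ such that $H''<0$ in $(x^*,x_*)$ and $H''>0$ outside
$[x^*,x_*]$. Moreover, $H''$ has finite positive limits at $\pm\infty$.
\end{assumption}

The last condition is the quadratic growth imposed in \cite{HNV14}. The conditions
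made there on $H'''$ are not needed. With $\si_*:=H'(x_*)<0<\si^*:=H'(x^*)$, the inverse
of $H'$ has the branches
\[
X_-:(-\infty,\si^*]\to(-\infty,x^*],\qquad X_0:[\si_*,\si^*]\to[x^*,x_*],\qquad
X_+:[\si_*,\infty)\to[x_*,\infty).
\]
Here $X_0$ decreases, and $X_\pm$ increase with slope at least $1/\|H''\|_\infty$. The
local minimizers of $H_\si$ are $X_-(\si)$, if $\si<\si^*$, and $X_+(\si)$, if $\si>\si_*$.
The barriers
\[
h_\pm(\si):=H_\si\big(X_0(\si)\big)-H_\si\big(X_\pm(\si)\big),\qquad\si\in[\si_*,\si^*],
\]
satisfy $h_\pm'=X_\pm-X_0$. Thus $h_-$ decreases strictly to $h_-(\si^*)=0$, while $h_+$
increases strictly from $h_+(\si_*)=0$, and both have the same value $\hth$ at $\si=0$.
In particular, $X_+(\si)$ is the only global minimizer of $H_\si$ for $\si>0$.
For $0<h<\hth$ we define
\[
\usi(h)\in(\si_*,0)\quad\text{and}\quad\osi(h)\in(0,\si^*)\qquad\text{by}\qquad
h_+\big(\usi(h)\big)=h=h_-\big(\osi(h)\big).
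\]
Both values move continuously and strictly towards $0$ as $h$ grows.

\begin{assumption}[fast reactions]\label{Ass:Tau}
The parameter $\tau$ depends on $\nu$, and $\nu^2\ln\tau\to-h_\#$ as $\nu\to0$ for some
$h_\#\in(0,\hth)$. We set $\si_\#:=\usi(h_\#)$ and $\si^\#:=\osi(h_\#)$.
\end{assumption}

\begin{assumption}[control and initial data]\label{Ass:Data}
The final time $T<\infty$ and the control $\ell\in\mathsf C^1([0,T])$ do not depend on
$\nu$. The initial data are probability measures, which may depend on $\nu$, with
$\av{x}{\vr(0)}=\ell(0)$ and $\av{x^2}{\vr(0)}\le C$.
\end{assumption}

These three assumptions are in force throughout. They are preserved by the reflection
$x\mapsto-x$, which changes the signs of $\si$, $\ell$, and $\mu$ and exchanges the wells.
This is what we mean by \emph{symmetry}; $H$ need not be even.

\subsection{Solutions and their basic properties}

A \emph{solution} is a weakly continuous curve $t\mapsto\vr(t)$ of probability measures,
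with second moments bounded on $[0,T]$, that satisfies \eqref{FP2}, \eqref{FP2p}, and
the time-integrated form of
\begin{equation}\label{Eqn:Moment}
\tau\ddt\av{\psi}{\vr}=\av{\nu^2\psi''-(H'-\si)\psi'}{\vr}
\qquad\text{for all $\psi\in\mathsf C^2(\R)$ with bounded $\psi''$}.
\end{equation}
The multiplier $\si$ is then continuous. The solutions considered in \cite{HNV14} are of
this kind. One also obtains a solution as the law of the process
\[
\tau\,\mathrm dZ=\big(\mathbb E H'(Z)+\tau\dot\ell-H'(Z)\big)\dd t+\sqrt{2\tau}\,\nu\dd W,
\]
which has Lipschitz coefficients. Our results hold for any solution, so the
well-posedness theory plays no further role.

The entropy and the Fisher information are
\[
\calS:=\int_\R\vr\ln\vr\dd x,\qquad \calI:=4\int_\R\big(\partial_x\sqrt\vr\,\big)^2\dd x,
\]
with $\calS=\infty$ if $\vr$ has no density and $\calI=\infty$ unless
$\sqrt\vr\in\mathsf H^1(\R)$. As is well known, both are lower semicontinuous under weak
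convergence with bounded second moments. Jensen's inequality and the estimate
$\|\vr\|_\infty\le\int|\partial_x\vr|\dd x\le\sqrt{\calI}$ give
\begin{equation}\label{Eqn:EntropyBounds}
-\av{x^2}{\vr}-\tfrac12\ln\pi\;\le\;\calS\;\le\;\tfrac12\ln\calI .
\end{equation}
The energy is $\calE:=\nu^2\calS+\av{H}{\vr}$. With $\xi:=\av{(H'-\si)^2}{\vr}$, the
dissipation is
\begin{equation}\label{Eqn:Dissipation}
\calD:=\int_\R\Big(2\nu^2\partial_x\sqrt\vr+(H'-\si)\sqrt\vr\Big)^2\dd x
=\nu^4\calI+\xi-2\nu^2\av{H''}{\vr},
\end{equation}
where $\calD=\infty$ if $\calI=\infty$. The second formula, obtained by integration by
parts, shows that $\calD$ is lower semicontinuous in $t$. Together with
\eqref{Eqn:EntropyBounds} it also shows that
\begin{equation}\label{Eqn:SmallD}
\calD(t)\le\nu^2\qquad\Longrightarrow\qquad \xi(t)\le C\nu^2
\quad\text{and}\quad\calS(t)\le\ln(C/\nu).
\end{equation}

\begin{definition}[well-prepared initial data]\label{Def:WP}
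We call the initial data well-prepared if $\calD(0)\le C\tau$ and if $\si(0)$ has a limit
$\si_{\mathrm{ini}}$ as $\nu\to0$.
\end{definition}

The definition in \cite{HNV14} also asks for $\nu^2\|\vr(0)\|_\infty\le C$, which we do
not use.

\begin{lemma}[a priori estimates]\label{Lem:Apriori}
For all $0\le t\le r\le T$ we have
\begin{gather}
|\si(t)|+\av{x^2}{\vr(t)}\le C,\label{Eqn:Bounds}\\
\calE(r)+\frac1\tau\int_t^r\calD\dd t'\le\calE(t)+C(r-t).\label{Eqn:Energy}
\end{gather}
Moreover, there are times $s_\nu\to0$ with
\begin{equation}\label{Eqn:Start}
\calD(s_\nu)\le C\tau/\nu,\qquad\int_{s_\nu}^T\calD\dd t\le C\tau,
\end{equation}
and $s_\nu=0$ is admissible for well-prepared data.
\end{lemma}

The proof is routine and given in Appendix \ref{app:Apriori}. We fix the times $s_\nu$
from now on, choosing $s_\nu=0$ if the data are well-prepared.

\subsection{The rate-independent limit model}

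Instead of $\mu(t):=\vr(t)\big((x_*,\infty)\big)-\vr(t)\big((-\infty,x^*)\big)$ we mostly use
$m:=\tfrac12(1+\mu)$. For $0<h<\hth$ let
\[
\Xi_h:=\big\{(\si,m)\in\R\times[0,1]\;:\;m=0\text{ if }\si<\usi(h),\quad
m=1\text{ if }\si>\osi(h)\big\}.
\]
These sets shrink as $h$ grows, and $\Xi:=\Xi_{h_\#}=\bigcap_{h<h_\#}\Xi_h$. To each
$(\si,m)\in\Xi_h$ belongs a two-peak measure and its mean,
\[
Q(\si,m):=(1-m)\,\delta_{X_-(\si)}+m\,\delta_{X_+(\si)},\qquad
\calL(\si,m):=(1-m)X_-(\si)+mX_+(\si).
\]
Here and below, terms with weight zero are omitted. The measure $p=Q(\si,m)$ has no
mass in $[x^*,x_*]$, and it determines $\si=\av{H'}{p}$ and $m=p\big((x_*,\infty)\big)$.

\begin{definition}[limit model]\label{Def:Limit}
A Lipschitz pair $(\si,\mu)$ on $[0,T]$ solves the limit model if
\[
\big(\si(t),m(t)\big)\in\Xi,\qquad\ell(t)=\calL\big(\si(t),m(t)\big)
\]
for all $t$, where $m=\frac12(1+\mu)$, and if almost everywhere
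\[
\dot\mu\le0\ \text{ where }\si=\si_\#,\qquad
\dot\mu\ge0\ \text{ where }\si=\si^\#,\qquad
\dot\mu=0\ \text{ elsewhere}.
\]
\end{definition}

This is the model of \cite[\S2.4]{HNV14} written in terms of $m$. It is a generalized
play operator in the sense of \cite{Vis94}.

\begin{lemma}[properties of $\calL$]\label{Lem:L}
Let $(\si_1,m_1),(\si_2,m_2)\in\Xi_h$ and $\ell_i:=\calL(\si_i,m_i)$.
\begin{enumerate}
\item If $\si_1\le\si_2$ and $m_1\le m_2$, then $\ell_1<\ell_2$ unless the two pairs coincide.
\item If $|\si_1|,|\si_2|\le C$, then $|\si_2-\si_1|\le C'\big(|\ell_2-\ell_1|+|m_2-m_1|\big)$,
where $C'$ depends only on $C$ and $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $m_1\le m_2$. Then
\begin{align*}
\ell_2-\ell_1={}&m_1\big[X_+(\si_2)-X_+(\si_1)\big]+(1-m_2)\big[X_-(\si_2)-X_-(\si_1)\big]\\
&+(m_2-m_1)\big[X_+(\si_2)-X_-(\si_1)\big].
\end{align*}
The first two brackets have the sign of $\si_2-\si_1$ and modulus at least
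$|\si_2-\si_1|/\|H''\|_\infty$, and their weights add up to $1-(m_2-m_1)$. The third
bracket is positive, and bounded for bounded $\si_i$. Both claims follow.
\end{proof}

\subsection{Overview of the proof}

Call a time $t$ \emph{$h$-quiet} if $\calD(t)\le\exp(-h/\nu^2)$. For $h<h_\#$, the bounds
\eqref{Eqn:Start} imply that every time $r\geq s_\nu$ is preceded by an $h$-quiet one at
distance at most $C\tau\exp(h/\nu^2)$. The use of the integrated dissipation to find such
times is taken from \cite{HNV14}.

\smallskip\noindent\textbf{Quiet times.}
At $h$-quiet times the state is close to $Q(\Xi_h)$, see Lemma \ref{Lem:Quiet}. This is
a one-dimensional, qualitative version of the expansion of the Fisher information by
Di~Ges\`u and Mariani \cite{DM17}. We prove it by applying the Cauchy-Schwarz inequality
to the square root of the relative density, a device also used in \cite{HN18}.

\smallskip\noindent\textbf{Energy comparison.}
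A two-peak state minimizes $\av{H}{\cdot}$ among the measures with the same mean and no
additional mass in the deeper well. Since the energy cannot grow in a short time, the
state persists as long as no mass enters that well, see Lemma \ref{Lem:Comparison}. This
is in the spirit of the energy method of Bronsard and Kohn \cite{BK90}.

\smallskip\noindent\textbf{Mass flux.}
Within a time $C\tau\exp(h/\nu^2)$, no mass crosses a barrier higher than $h$, see
Lemma \ref{Lem:Flux}. The moment weight and the use of a one-sided bound for $\si$ come
from \cite[\S3.3]{HNV14}. We alter the weight so that no pointwise bound for $\vr$ is
required.

\smallskip\noindent\textbf{Three thresholds.}
By these lemmas, the state at time $r$ equals the state at the last $h$-quiet time,
unless the latter has a barrier of height exactly $h$. The energy comparison shows
that this exception occurs for at most two values of $h$. Hence the state is close to
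$Q(\Xi)$ at \emph{all} times after $s_\nu$, see Proposition \ref{Prop:Peaks}. This is the
main new step. The continuity estimates and the flow rule then follow, as in
\cite{HNV14}, from the flux bound and the constraint.

\section{Auxiliary results}\label{sect:aux}

From now on we indicate the dependence on $\nu$ by a subscript. We let $\nu$ run through
a sequence tending to $0$ and pass to subsequences without relabeling. All times
$t_\nu$, $r_\nu$, \dots\ lie in $[s_\nu,T]$.

We say that $t_\nu$ has the \emph{limit state} $p$ if $t_\nu$ converges to some $t$ and
$\vr_\nu(t_\nu)$ converges weakly to $p$. By \eqref{Eqn:Bounds}, every sequence of times has a
subsequence with a limit state. This state is a probability measure, and the moments
converge for continuous weights of at most linear growth. Therefore
\begin{equation}\label{Eqn:LimitState}
\av{x}{p}=\ell(t),\qquad\si_\nu(t_\nu)\to\av{H'}{p}.
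\end{equation}
If $p=Q(\si,m)$ with $(\si,m)\in\Xi_h$, then
$\big(\si_\nu(t_\nu),m_\nu(t_\nu)\big)\to(\si,m)$, because $p$ has no mass in $[x^*,x_*]$.

\subsection{States with small dissipation}

\begin{lemma}[limit states at quiet times]\label{Lem:Quiet}
Let $0<h<\hth$, and let $t_\nu$ be $h$-quiet with limit state $p$. Then $p=Q(\si,m)$ for
some $(\si,m)\in\Xi_h$, and $\calE_\nu(t_\nu)\to\av{H}{p}$.
\end{lemma}

\begin{proof}
\step{Support of $p$}
Set $\si:=\av{H'}{p}$, $u:=\sqrt{\vr_\nu(t_\nu)}$, and $U:=H_{\si_\nu(t_\nu)}$, so that
$U\to H_\si$ locally uniformly. We integrate
\[
\big(u\,\mathrm e^{U/2\nu^2}\big)'=\frac{1}{2\nu^2}\,\mathrm e^{U/2\nu^2}\,\big(2\nu^2u'+U'u\big)
\]
over the segment $[x,y]$ between any two points. By the Cauchy-Schwarz inequality and
$\calD_\nu(t_\nu)\le\exp(-h/\nu^2)$,
\begin{equation}\label{Eqn:CS}
u(x)\le u(y)\exp\Big(\frac{U(y)-U(x)}{2\nu^2}\Big)
+\frac{|x-y|^{1/2}}{2\nu^2}\exp\Big(\frac{\max_{[x,y]}U-U(x)-h}{2\nu^2}\Big).
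\end{equation}
Suppose that for a given $x_0$ there is a point $y_0$ with
\begin{equation}\label{Eqn:Escape}
H_\si(y_0)<H_\si(x_0),\qquad\max_{[x_0,y_0]}H_\si<H_\si(x_0)+h.
\end{equation}
Then there is $\delta>0$ such that both numerators in the exponents of \eqref{Eqn:CS} are
at most $-\delta$ for $|x-x_0|\le\delta$, $|y-y_0|\le\delta$, and small $\nu$. As
$\int u^2\dd x=1$, we can choose such a $y$ with $u(y)^2\le1/(2\delta)$. So $u\to0$
uniformly near $x_0$, and $x_0$ is not in the support of $p$.

If $x_0$ is not a local minimizer of $H_\si$, then \eqref{Eqn:Escape} holds for some nearby
$y_0$. If $\osi(h)<\si<\si^*$, it also holds for $x_0=X_-(\si)$ and $y_0=X_+(\si)$, since
$h_-(\si)<h$. The case $\si_*<\si<\usi(h)$ is symmetric. Hence $p=Q(\si,m)$ with
$(\si,m)\in\Xi_h$.

\step{Energy}
By \eqref{Eqn:EntropyBounds}, \eqref{Eqn:SmallD}, and \eqref{Eqn:Bounds} we have
$\nu^2\calS_\nu(t_\nu)\to0$ and $\xi_\nu(t_\nu)\to0$. Outside a large interval we have
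$|H|\le C(H'-\si_\nu)^2$, so the contribution of that region to $\av{H}{\vr_\nu(t_\nu)}$ is
at most $C\xi_\nu(t_\nu)$ in modulus. Thus $\av{H}{\vr_\nu(t_\nu)}\to\av{H}{p}$.
\end{proof}

\subsection{Stability of peaks}

\begin{lemma}[energy comparison]\label{Lem:Comparison}
Let $0<h<\hth$, and let $t_\nu$ be $h$-quiet with limit state $p=Q(\si,m)$. Let
$r_\nu\ge t_\nu$ have the limit state $q$, and suppose that $r_\nu-t_\nu\to0$. Then $q=p$
in each of the following cases.
\begin{enumerate}
\item[(a)] $\si>0$ and $m=1$.
\item[(b)] $\si\geq0$, and $q\big((X_0(b),\infty)\big)\le m$ for some $b\in[\si,\si^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $H$ is bounded below, and $\calS_\nu\ge-C$. So \eqref{Eqn:Energy} and
Lemma \ref{Lem:Quiet} give
\[
\av{H}{q}\le\liminf\calE_\nu(r_\nu)\le\lim\calE_\nu(t_\nu)=\av{H}{p}.
\]
By \eqref{Eqn:LimitState}, $p$ and $q$ have the same mean, and therefore
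$\av{H_\si}{q}\le\av{H_\si}{p}$. In case (a), $p$ is the Dirac mass at the only global
minimizer of $H_\si$, so $q=p$.

In case (b), put $z:=X_0(b)\in(x^*,X_0(\si)]$ and $\lambda:=h_+(\si)-h_-(\si)\ge0$. The
function
\[
V:=H_\si-H_\si\big(X_-(\si)\big)+\lambda\,\mathbf 1_{(z,\infty)}
\]
equals $H_\si-H_\si(X_-(\si))$ on $(-\infty,z]$ and $H_\si-H_\si(X_+(\si))$ on $(z,\infty)$.
It vanishes at $X_\pm(\si)$ and is positive elsewhere. Since
\[
\av{V}{q}=\av{V}{q}-\av{V}{p}
=\av{H_\si}{q}-\av{H_\si}{p}+\lambda\Big(q\big((z,\infty)\big)-m\Big)\le0,
\]
the measure $q$ is carried by the two points $X_\pm(\si)$. Its mean determines the
weights, so $q=p$.
\end{proof}

\subsection{Mass transfer between the wells}

\begin{lemma}[one-sided flux bound]\label{Lem:Flux}
Let $0<b<\si^*$ and $z:=X_0(b)$. Let $t_\nu\le r_\nu$ have the limit states $p$ and $q$,
respectively, and suppose that $\si_\nu\le b$ on $(t_\nu,r_\nu)$. If
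\begin{equation}\label{Eqn:Short}
r_\nu-t_\nu\le C\tau\exp(h/\nu^2)\qquad\text{for some }h<h_-(b),
\end{equation}
then $q\big((z,\infty)\big)\le p\big([z,\infty)\big)$. Condition \eqref{Eqn:Short} always holds if
$b<\si^\#$.
\end{lemma}

\begin{proof}
Let $U:=H_b-H_b(X_-(b))$. This function rises from $0$ at $X_-(b)$ to $h_-(b)$ at $z$.
Because $b>0$, it then falls back to $0$ at some point $Y\in(z,X_+(b))$. Define
\[
\phi:=\Big(\mathrm e^{U/\nu^2}-1-\frac{U}{\nu^2}\Big)\mathbf 1_{[X_-(b),Y]},\qquad
N:=\int_\R\phi\dd x,\qquad\psi(x):=\frac1N\int_{-\infty}^x\phi\dd y.
\]
Then $\phi\ge0$ is continuously differentiable, so $\psi$ is admissible in
\eqref{Eqn:Moment}. On $[X_-(b),Y]$, the function $U$ attains its maximum only at $z$.
Hence $\nu^2\ln N\to h_-(b)$, and $\psi\in[0,1]$ converges to $\mathbf 1_{(z,\infty)}$
uniformly outside every neighborhood of $z$. For $\si\le b$ we compute
\[
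\nu^2\psi''-(H'-\si)\psi'\le\frac{\nu^2\phi'-U'\phi}{N}
=\frac{UU'}{\nu^2N}\,\mathbf 1_{[X_-(b),Y]}\le\frac{C}{\nu^2N}.
\]
By \eqref{Eqn:Moment} and \eqref{Eqn:Short},
\[
\av{\psi}{\vr_\nu(r_\nu)}-\av{\psi}{\vr_\nu(t_\nu)}\le\frac{C\exp(h/\nu^2)}{\nu^2N}\to0.
\]
The lower limit of the first term is at least $q((z,\infty))$, and the upper limit of the
second is at most $p([z,\infty))$. This proves the inequality. If $b<\si^\#$, we can choose
$h$ with $h_\#<h<h_-(b)$, and then $\tau\exp(h/\nu^2)\to\infty$.
\end{proof}

\section{Justification of the limit dynamics}\label{sect:limit}

\subsection{Approximation by stable peaks at all times}

\begin{proposition}[all limit states are two-peak states]\label{Prop:Peaks}
If $r_\nu\in[s_\nu,T]$ has the limit state $q$, then $q=Q(\si,m)$ for some
$(\si,m)\in\Xi$.
\end{proposition}

\begin{proof}
\step{Three earlier times}
Fix $h_\#>h_1>h_2>h_3>0$. For $i=1,2,3$, let $t^i_\nu$ be the last $h_i$-quiet time in
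$[s_\nu,r_\nu]$. It exists because $s_\nu$ is $h_i$-quiet by \eqref{Eqn:Start} and
$\calD_\nu$ is lower semicontinuous. We have $t^1_\nu\le t^2_\nu\le t^3_\nu\le r_\nu$. Since
$\calD_\nu>\exp(-h_i/\nu^2)$ on $(t^i_\nu,r_\nu]$, the integral bound in \eqref{Eqn:Start}
yields
\begin{equation}\label{Eqn:Gap}
r_\nu-t^i_\nu\le C\tau\exp(h_i/\nu^2)\to0.
\end{equation}
By Lemma \ref{Lem:Quiet}, along a subsequence $t^i_\nu$ has a limit state
$p_i=Q(\si_i,m_i)$ with $(\si_i,m_i)\in\Xi_{h_i}$. All three states have the same mean.

\step{Choice of the threshold}
Suppose that $\si_i=\osi(h_i)$ and $\si_j=\osi(h_j)$ for some $i<j$. Then
$0<\si_i<\si_j$, and since the means agree, Lemma \ref{Lem:L} gives $m_j<m_i$. Now
Lemma \ref{Lem:Comparison}(b), applied to $t^i_\nu\le t^j_\nu$ with $b=\si_i$, shows that
$p_j=p_i$, a contradiction. So $\si_i=\osi(h_i)$ holds for at most one index, and by
symmetry the same is true of $\si_i=\usi(h_i)$. We fix an index $i$ for which neither
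equality holds. By symmetry we may assume $\si_i\ge0$.

\step{Propagation to the time $r_\nu$}
We claim that $q=p_i$. If $\si_i>\osi(h_i)$, then $m_i=1$ and
Lemma \ref{Lem:Comparison}(a) applies. Otherwise choose $b$ with $\si_i<b<\osi(h_i)$, so that
$h_-(b)>h_i$. Let $r'_\nu$ be the first time in $[t^i_\nu,r_\nu]$ with $\si_\nu\ge b$, and put
$r'_\nu:=r_\nu$ if there is none. Along a subsequence, $r'_\nu$ has a limit state $q'$. By
\eqref{Eqn:Gap} and Lemma \ref{Lem:Flux} we have $q'\big((X_0(b),\infty)\big)\le m_i$, so
$q'=p_i$ by Lemma \ref{Lem:Comparison}(b). In particular, $\si_\nu(r'_\nu)\to\si_i<b$. This
forces $r'_\nu=r_\nu$ for small $\nu$, and the claim follows.

Thus $q=Q(\si,m)$ with $(\si,m)\in\Xi_{h_i}\subset\Xi_{h_3}$. The pair $(\si,m)$ is
determined by $q$, and $h_3$ can be arbitrarily close to $h_\#$. Hence $(\si,m)\in\Xi$.
\end{proof}

\subsection{Continuity estimates}

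\begin{lemma}[asymptotic Lipschitz estimate]\label{Lem:Lipschitz}
Let $t^1_\nu\le t^2_\nu$ converge to $t_1$, $t_2$, with limit states $Q(\si_1,m_1)$,
$Q(\si_2,m_2)$. Then
\[
|\si_2-\si_1|+|m_2-m_1|\le C\,(t_2-t_1),
\]
where $C$ does not depend on the sequences.
\end{lemma}

\begin{proof}
Both pairs lie in $\Xi$ by Proposition \ref{Prop:Peaks}. In view of Lemma \ref{Lem:L} and
\eqref{Eqn:LimitState} it suffices to estimate $|m_2-m_1|$, and by symmetry we may assume
$m_1<m_2$. Then $m_1<1$ and hence $\si_1\le\si^\#$.

Fix $b\in(0,\si^\#)$. For small $\nu$ there is a time in $[t^1_\nu,t^2_\nu]$ with
$\si_\nu\ge b$, since otherwise Lemma \ref{Lem:Flux} would give $m_2\le m_1$. Let $t^3_\nu$ be
the last such time. Along a subsequence it converges to some $t_3\in[t_1,t_2]$ and, by
Proposition \ref{Prop:Peaks}, has a limit state $Q(\si_3,m_3)$. Here $\si_3\ge b$, and
Lemma \ref{Lem:Flux} on $(t^3_\nu,t^2_\nu)$ gives $m_3\ge m_2$. The monotonicity of $\calL$
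implies
\[
\calL(b,m_2)-\calL(\si^\#,m_1)\le\calL(\si_3,m_3)-\calL(\si_1,m_1)
=\ell(t_3)-\ell(t_1)\le\|\dot\ell\|_\infty(t_2-t_1).
\]
As $b\to\si^\#$, the left-hand side tends to
$(m_2-m_1)\big(X_+(\si^\#)-X_-(\si^\#)\big)\ge(m_2-m_1)(x_*-x^*)$.
\end{proof}

\subsection{Passage to the limit}

\begin{theorem}[convergence along subsequences]\label{Thm:Compactness}
Under Assumptions \ref{Ass:H}--\ref{Ass:Data}, every sequence $\nu\to0$ has a subsequence
$(\nu_n)$ for which there is a solution $(\si_0,\mu_0)\in\mathsf C^{0,1}([0,T];\R^2)$ of the
limit model with
\begin{equation}\label{Eqn:Conv}
\|\si_{\nu_n}-\si_0\|_{\mathsf C(J)}+\|\mu_{\nu_n}-\mu_0\|_{\mathsf C(J)}\to0
\end{equation}
for every compact interval $J\subset(0,T]$. Moreover, for every $t\in(0,T]$ we have the weak
convergence
\[
\vr_{\nu_n}(t)\;\rightharpoonup\;\frac{1-\mu_0(t)}{2}\,\delta_{X_-(\si_0(t))}
+\frac{1+\mu_0(t)}{2}\,\delta_{X_+(\si_0(t))}.
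\]
\end{theorem}

\begin{proof}
\step{Compactness}
Set $y_\nu(t):=(\si_\nu,m_\nu)(\max\{t,s_\nu\})$ for $t\in[0,T]$. These functions are uniformly
bounded. Proposition \ref{Prop:Peaks} and Lemma \ref{Lem:Lipschitz}, applied along
subsequences, give
\begin{equation}\label{Eqn:Equi}
\limsup|y_\nu(t_\nu)-y_\nu(t'_\nu)|\le C|t-t'|\qquad
\text{whenever $t_\nu\to t$ and $t'_\nu\to t'$ in $[0,T]$}.
\end{equation}
Choose a subsequence along which $y_\nu$ converges on a countable dense set. By
\eqref{Eqn:Equi} the limit extends to a Lipschitz function $y_0=(\si_0,m_0)$ on $[0,T]$, and
$y_\nu(t_\nu)\to y_0(t)$ whenever $t_\nu\to t$. Thus $y_\nu\to y_0$ uniformly on $[0,T]$. Since
$s_\nu\to0$, this proves \eqref{Eqn:Conv} with $\mu_0:=2m_0-1$.

\step{Pointwise relations}
Fix $t\in[0,T]$. By Proposition \ref{Prop:Peaks}, every limit state of the times
$\max\{t,s_\nu\}$ has the form $Q(\si,m)$ with $(\si,m)\in\Xi$, and necessarily
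$(\si,m)=y_0(t)$. So $y_0(t)\in\Xi$, and $\ell(t)=\calL(y_0(t))$ by \eqref{Eqn:LimitState}. For
$t>0$ we also obtain $\vr_\nu(t)\rightharpoonup Q(y_0(t))$.

\step{Flow rule}
Let $0<t<T$. If $\si_0(t)<\si^\#$, there is $b\in(0,\si^\#)$ such that $\si_\nu\le b$ on a fixed
neighborhood of $t$ for all small $\nu$. By Lemma \ref{Lem:Flux}, $m_0$ is nonincreasing on
this neighborhood. By symmetry, $m_0$ is nondecreasing near $t$ if $\si_0(t)>\si_\#$. Finally,
if $\si_0(t)\notin[\si_\#,\si^\#]$, then $m_0$ is constant near $t$, because $y_0$ is continuous
with values in $\Xi$. These three statements give the flow rule in
Definition \ref{Def:Limit}.
\end{proof}

\begin{theorem}[convergence for well-prepared data]\label{Thm:Convergence}
If the initial data are well-prepared, then \eqref{Eqn:Conv} holds with $J=[0,T]$. Moreover,
the whole family $(\si_\nu,\mu_\nu)$ converges as $\nu\to0$ to the unique solution of the limit
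model with $\si_0(0)=\si_{\mathrm{ini}}$.
\end{theorem}

\begin{proof}
Now $s_\nu=0$, so the previous proof gives uniform convergence on $[0,T]$. Each
subsequential limit satisfies $\si_0(0)=\si_{\mathrm{ini}}$. By Lemma \ref{Lem:L}, the equation
$\ell(0)=\calL(\si_{\mathrm{ini}},m_0(0))$ determines $m_0(0)$. All these limits therefore
coincide by Proposition \ref{Prop:Unique}, and the whole family converges.
\end{proof}

\appendix

\section{A priori estimates for the Fokker-Planck equation}\label{app:Apriori}

\begin{proof}[Proof of Lemma \ref{Lem:Apriori}]
\step{Moments}
We argue as in \cite{HNV14}. With $M:=\av{x^2}{\vr}$, formula \eqref{FP2p} gives
$|\si|\le C+C\sqrt M$. Since $xH'(x)\ge cx^2-C$, the choice $\psi=x^2$ in \eqref{Eqn:Moment}
yields
\[
\tau\dot M=2\nu^2-2\av{xH'}{\vr}+2\si\ell\le C-cM.
\]
This proves \eqref{Eqn:Bounds}. With \eqref{Eqn:EntropyBounds} we also get $\calE\ge-C$.

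\step{Entropy}
We mollify and estimate the commutator, as in \cite{DL89}. Let $K(x):=1/(\pi\cosh x)$,
$K_\eps:=\eps^{-1}K(\cdot/\eps)$, and $\vr^\eps:=K_\eps*\vr$ for $0<\eps\le\nu^2\le\frac12$. Denote
the entropy and the Fisher information of $\vr^\eps$ by $\calS^\eps$ and $\calI^\eps$. From
\eqref{Eqn:Moment} we obtain $\tau\partial_t\vr^\eps=\partial_xF$ with
\[
F:=\nu^2\partial_x\vr^\eps+(H'-\si)\vr^\eps+R,\qquad
R(x):=\int_\R K_\eps(x-y)\big(H'(y)-H'(x)\big)\,\vr(t,\mathrm dy).
\]
Since $H'$ is Lipschitz, the Cauchy-Schwarz inequality gives
$\int R^2/\vr^\eps\dd x\le C\eps^2$.

The bounds $|K'|,|K''|\le K$ and \eqref{Eqn:Bounds} imply, uniformly in $t$,
\[
|\partial_x\ln\vr^\eps|\le1/\eps,\qquad|\ln\vr^\eps|\le C_\eps(1+|x|),\qquad
\int_\R(1+|x|)\big(|F|+|\partial_xF|\big)\dd x\le C_\eps.
\]
We may therefore differentiate $\calS^\eps$ and integrate by parts, and we find
\begin{equation}\label{Eqn:EntropyEps}
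\tau\dot\calS^\eps=-\nu^2\calI^\eps+\av{H''}{\vr^\eps}-\int_\R R\,\partial_x\ln\vr^\eps\dd x
\le-(1-\eps)\nu^2\calI^\eps+\av{H''}{\vr^\eps}+C\eps\nu^{-2}.
\end{equation}
We integrate over $[t,r]$, use $\calS^\eps(t)\le\calS(t)$ (Jensen's inequality), and let
$\eps\to0$. By lower semicontinuity and Fatou's lemma,
\begin{equation}\label{Eqn:Entropy}
\tau\calS(r)+\nu^2\int_t^r\calI\dd t'\le\tau\calS(t)+\int_t^r\av{H''}{\vr}\dd t'.
\end{equation}

\step{Energy}
The choice $\psi=H$ in \eqref{Eqn:Moment}, combined with \eqref{FP2p}, gives
\[
\tau\ddt\av{H}{\vr}=\nu^2\av{H''}{\vr}-\xi+\tau\si\dot\ell.
\]
We integrate this identity and add $\nu^2$ times \eqref{Eqn:Entropy}. In view of
\eqref{Eqn:Dissipation} and $|\si\dot\ell|\le C$, the result is \eqref{Eqn:Energy}.

\step{The times $s_\nu$}
By \eqref{Eqn:EntropyEps} and \eqref{Eqn:EntropyBounds} we have
$\tau\dot\calS^\eps\le C-\frac12\nu^2\exp(2\calS^\eps)$. The positive function
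$w:=\exp(-2\calS^\eps)$ thus satisfies $\tau\dot w\ge\nu^2-2Cw$, and so $w(\tau)\ge c\nu^2$.
Letting $\eps\to0$, we get $\calS(\tau)\le\ln(C/\nu)$ and hence $\calE(\tau)\le C$. Now
\eqref{Eqn:Energy} gives $\int_\tau^T\calD\dd t\le C\tau$, so some $s_\nu\in[\tau,\tau+\nu]$
satisfies \eqref{Eqn:Start}. For well-prepared data, \eqref{Eqn:SmallD} gives $\calE(0)\le C$,
and \eqref{Eqn:Start} holds with $s_\nu=0$.
\end{proof}

\section{Uniqueness for the limit model}

The following argument is the usual one for play operators.

\begin{proposition}[uniqueness]\label{Prop:Unique}
Two solutions of the limit model with the same control and the same initial values
coincide.
\end{proposition}

\begin{proof}
Write the solutions as $(\si,m)$ and $(\tilde\si,\tilde m)$, and consider a time at which
$m>\tilde m$. Both pairs have the same value of $\calL$, so $\si<\tilde\si$ by
Lemma \ref{Lem:L}. Since $m>0$ and $\tilde m<1$, we even have
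$\si_\#\le\si<\tilde\si\le\si^\#$. By the flow rule, $\dot m\le0\le\dot{\tilde m}$ at almost all
such times. The Lipschitz function $\max\{m-\tilde m,0\}$ is therefore nonincreasing, and so
it vanishes. Exchanging the two solutions gives $m=\tilde m$, and then $\si=\tilde\si$ by
Lemma \ref{Lem:L}.
\end{proof}

\end{document}
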